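\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Endomorphism algebras of K3 surfaces in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\Qbar{\overline{\mathbf{Q}}}
\def\Fbar{\overline{\mathbf{F}}_p}
\def\n{\mathfrak{n}}
\def\cS{\mathcal{S}}
\def\cM{\mathcal{M}}
\def\cris{\mathrm{cris}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\GSpin}{GSpin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

Zarhin showed that the endomorphism algebra of the transcendental Hodge structure of a complex projective K3 surface is a number field, either totally real or CM \cite{Zarhin}. Its degree divides $22-\rho$, where $\rho$ is the Picard number, and van Geemen observed that the quotient is at least 3 in the totally real case \cite[Lemma 3.2]{vG}. By work of Taelman and of Bayer-Fluckiger, van Geemen and Sch\"utt, there are no other restrictions \cite{Taelman, BGS}.

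In this paper, we solve the corresponding problem in characteristic $p>2$. The algebra in question is the algebra $E(X)$ of algebraic correspondences on the transcendental cohomology of a K3 surface $X$. It is zero if $X$ is supersingular, and so we assume that $X$ has finite height. For every algebraically closed field of odd characteristic, Theorem \ref{main} says which algebras occur, and with which Picard numbers and heights. This is the K3 version of the problem that Albert and Shimura solved for complex abelian varieties \cite{Shimura} and that Oort took up in positive characteristic \cite{Oort}.

The case of $\Fbar$ was largely understood. Ito, Ito and Koshikawa proved that $E(X)$ is then a division algebra, often noncommutative, whose center is generated by Frobenius \cite[Theorem 2.8]{IIK2}. The possible Frobenius elements were found, up to taking powers, by Taelman and by Ito when $p\geq 7$ \cite{Taelman, Ito}. Our main concern is with larger fields, that is, with the generic members of families of K3 surfaces.

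There the answer is quite different from the complex one. All four of Albert's types of division algebra appear. For example, a quaternion algebra over $\Q$, definite or indefinite, is the endomorphism algebra of a K3 surface in characteristic $p$ if and only if it is ramified at $p$. In the other direction, some of the complex possibilities disappear. A CM field of degree at least 8 never occurs if all its places above $p$ are fixed by complex conjugation. There is also one obstruction of a global nature, which concerns definite quaternion algebras in Picard number 2.

A noncommutative algebra of correspondences cannot be lifted to characteristic zero, and so we construct the families directly in characteristic $p$. We first find a surface over $\Fbar$ whose endomorphism algebra is too big, by Taelman's method of reducing CM surfaces. We then deform it along a nilpotent Lie algebra chosen so that exactly the desired endomorphisms survive. Deformations of this kind appear as the Tate-linear formal subschemes of Chai and Oort and of D'Addezio and van Hoften \cite{DvH}. We need only an explicit form of them.

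The proof depends on two recent preprints of OpenAI, which establish the algebraicity of the Kuga-Satake correspondence and the Hodge conjecture for products of complex K3 surfaces \cite{OAI1, OAI2}. It also uses the Hecke orbit theorem of \cite{DvH}. Characteristic 2 is not treated.

\section{Notation}
\label{notation}

Throughout, $k$ is an algebraically closed field of characteristic $p>2$, $W$ is its ring of Witt vectors, and $\ell$ is a prime other than $p$. Let $X$ be a K3 surface over $k$ with Picard number $\rho$ and finite height $h$, and put $t=22-\rho$. Write $T_\ell$ and $T_{\cris}$ for the orthogonal complements of the divisor classes in $H^2(X,\Q_\ell(1))$ and $H^2_{\cris}(X/W)[1/p](1)$. They are the realizations of a motive $T(X)$ of rank $t$. We have
$$T_{\cris}=T_-\oplus T_0\oplus T_+,$$
with slopes $-1/h$, $0$ and $1/h$. The isocrystals $T_-$ and $T_+$ are simple of rank $h$ and dual to each other. Up to a twist, $T_-$ is the rational Cartier module of the formal Brauer group, and its endomorphism algebra is the division algebra over $\Q_p$ with invariant $1/h$.

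The {\it endomorphism algebra }$E(X)$ is the $\Q$-algebra of algebraic correspondences from $T(X)$ to itself, modulo numerical equivalence. The standard conjectures hold for $X\times X$ \cite[Theorem 1.2 and Corollary 1.4]{IIK2}. So $E(X)\otimes\Q_\ell$ acts faithfully on $T_\ell$, and transposition is a positive involution of $E(X)$. Numerical and crystalline equivalence on $X\times X$ agree over $\Fbar$ \cite[Corollary 2.2]{IIK2}, hence over $k$ by specialization. Thus $E(X)$ also acts on $T_{\cris}$. Traces of correspondences are intersection numbers, and so they are rational and the same in every cohomology theory. In particular, the realizations of $T(X)$ are free over any subfield of $E(X)$ tensored with the coefficients.

Write $X$ as a geometric generic fiber of a family over a smooth connected variety $Z$ over a finite field, such that the divisor classes and the elements of $E(X)$ extend over $Z$. The {\it monodromy group }$G$ is the identity component of the Zariski closure of the image of $\pi_1(Z)$ in $GL(T_\ell)$. It fixes no nonzero vector, by the Tate conjecture for K3 surfaces \cite{MP}.

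Let $E$ be a division algebra with positive involution. We write $K$ for its center, $F$ for the maximal totally real subfield of $K$, and $d^2=[E:K]$. Albert's four types are: $E=F$ (Type I), a totally indefinite quaternion algebra over $F$ (Type II), a totally definite one (Type III), and the case where $K$ is a CM field (Type IV) \cite[section 21]{Mumford}. For a place $v$ of $K$, write $\overline{v}$ for its complex conjugate; so $v=\overline{v}$ in Types I--III. In Type IV, $E$ is split at every place with $v=\overline{v}$.

Suppose that $E$ acts on a nondegenerate quadratic space $V$ over an algebraically closed field $C$ of characteristic zero, with adjoints given by the involution. The eigenspace of an embedding $\sigma\colon K\to C$ has the form $C^d\otimes U_\sigma$, with $E$ acting on the first factor. The group of isometries that commute with $E$ is a product with one factor for each embedding of $F$. The factors are $O(U_\sigma)$ in Types I and II, $Sp(U_\sigma)$ in Type III, and $GL(U_\sigma)$ in Type IV. We also use that a semisimple $C$-algebra with involution is spanned by its {\it isometries}, the elements $u$ with $u\overline{u}=1$. This follows from the irreducibility of the standard representations of $O(n)$, $Sp(2n)$ and $GL(n)$.

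For a CM field $L$, let $L^+$ be its maximal totally real subfield. Let $w$ be a place of $L$ above $p$ with $w\neq\overline{w}$. We write $D(L,w,d)$ for the division algebra over $L$ with invariant $1/d$ at $w$, $-1/d$ at $\overline{w}$, and $0$ elsewhere. The pair $(L,w)$ is {\it primitive }if there is no proper subfield $L_0$ such that $w$ is the only place of $L$ above its restriction to $L_0$.

\section{Quadratic forms}

Let $\Lambda_0$ be the even unimodular lattice of signature $(2,18)$, tensored with $\Q$. Then $\Lambda=\Lambda_0\oplus\langle -2\rangle$ is the primitive cohomology of a K3 surface of degree 2. Both $\Lambda_0$ and the K3 lattice are hyperbolic over $\Q_q$ for every prime $q$. A quadratic space over $\Q$ of dimension at most 18, with positive index at most 2, embeds in $\Lambda$. Indeed, there are no $q$-adic obstructions in codimension at least 3, and the Hasse principle applies \cite[63:21 and 66:3]{OMeara}.

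\begin{lemma}
\label{quaternion}
Let $\Delta$ be a quaternion algebra over a number field $N$. Let $V$ be a nondegenerate quadratic space over $\Q_\ell$ which is free of odd rank over $\Delta\otimes\Q_\ell$, with adjoints given by the canonical involution. Then $\det(V)$ is a square, and $V$ is hyperbolic if and only if $\Delta$ is ramified at an even number of places above $\ell$.
\end{lemma}

\begin{proof}
Decompose $V$ according to the places $u$ of $N$ above $\ell$. If $\Delta_u$ is split, then it contains an idempotent $e$ with $\overline{e}=1-e$, and so $V_u$ is hyperbolic. Otherwise, $V_u$ is a sum of an odd number of forms $\tr_{N_u/\Q_\ell}(c\Nrd)$. Write $I^2$ for the square of the fundamental ideal in the Witt ring. The form $c\Nrd$ is the nonzero element of $I^2(N_u)\cong\Z/2$, and its transfer is the nonzero element of $I^2(\Q_\ell)\cong\Z/2$ \cite[Theorem 2.3]{Milnor}. Now add over $u$, noting that 4 divides the dimension of $V$.
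\end{proof}

For a totally real or CM field $M$ and a nonzero element $c=\overline{c}$, let $(M,c)$ be the quadratic space over $\Q$ with form $\tr_{M/\Q}(cx\overline{y})$. An odd-dimensional quadratic space is {\it split }if its anisotropic part has dimension 1. For a CM field $M$, call a prime $q$ {\it $M$-split }if all places of $M^+$ above $q$ split in $M$.

\begin{lemma}
\label{embed}
Let $M$ be a CM field of degree $n\leq 20$.

(1) For some $c$, the space $(M,c)$ has signature $(2,n-2)$ and embeds in $\Lambda$.

(2) Suppose that $n\geq 4$. Let $R$ be a negative definite space of dimension $21-n$ which is split at every $M$-split prime. After scaling $R$ by a positive rational number, we have $\Lambda\cong (M,c)\oplus R$ for some $c$.
\end{lemma}

\begin{proof}
By a theorem of Bayer-Fluckiger, a space $V$ of signature $(2,n-2)$ has the form $(M,c)$ if $\det(V)=(-1)^{n/2}\disc(M)$ and $V$ is hyperbolic at every $M$-split prime \cite{Bayer}, \cite[Theorem 3.1]{Ito}. In (2), $R$ has odd dimension, and so we can scale it to make its orthogonal complement $V$ in $\Lambda$ have that determinant. At an $M$-split prime, $R$ and $\Lambda$ are both split. So the anisotropic part of $V$ has dimension at most 2, and it vanishes because $\disc(M)$ is a square there. This proves (2). In (1), any $c$ with the right signs works if $n\leq 18$. If $n=20$, apply (2) to a line.
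\end{proof}

\section{Kuga-Satake varieties}
\label{ks}

We use the Kuga-Satake construction in the form given by Madapusi Pera \cite{MP}. Let $\xi$ be a primitive quasi-polarization of $X$. In $\ell$-adic or crystalline cohomology, let $P$ be the orthogonal complement of $\xi$ in $H^2(X)(1)$, which has dimension 21. There is an abelian variety $A$ over $k$ such that $H=H^1(A)$ is free of rank 1 over the Clifford algebra of $P$. The resulting embedding $\iota\colon P\to\End(H)$ is compatible with Frobenius and with specialization, and Galois groups act on $H$ through $\GSpin(P)$. Write $B(X)$ for the algebra of operators on $H$ that come from $\End(A)\otimes\Q$.

The map $\iota$ is induced by one algebraic cycle in all these cohomology theories. Over $\C$, the main theorem of \cite{OAI1} says that the Kuga-Satake embedding of the transcendental cohomology, defined with the even Clifford algebra, is algebraic. Our $A$ is isogenous to a power of the abelian variety used there. On transcendental classes, the matrix entries of $\iota$ are that embedding composed with endomorphisms, and divisor classes act by endomorphisms. So $\iota$ is algebraic in characteristic zero. In characteristic $p$, lift $(X,\xi)$ and specialize the cycle.

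Let $\beta\colon\End(H)\to P$ be the left inverse of $\iota$ given by orthogonal projection for the trace form. It is a constant multiple of the transpose of $\iota$, and so it is algebraic too. Therefore $x\in P$ is a rational divisor class if and only if $\iota(x)$ is in $B(X)$. Also, any $y,y'\in B(X)$ give a correspondence
$$\gamma(y,y')\colon P\to P,\qquad x\mapsto \beta(y\,\iota(x)\,y').$$
The next lemma lifts isometries to the Kuga-Satake variety, as in \cite{IIK1} and \cite{Varesco}.

\begin{lemma}
\label{tate}
We have $E(X)\otimes\Q_\ell=\End_G(T_\ell)$. Moreover, $E(X)$ is spanned by the restrictions of the operators $\gamma(y,y')$ to $T(X)$, followed by projection to $T(X)$.
\end{lemma}

\begin{proof}
Let $\widetilde{G}\subset\GSpin(P)$ be the connected monodromy group of $A$, which maps onto $G$. By the theorems of Tate and Zarhin, $\widetilde{G}$ is reductive with commutant $B(X)\otimes\Q_\ell$ \cite{Zarhinp}. Extend scalars to $\Qbar_\ell$. Then $\End_G(T_\ell)$ is a semisimple algebra with involution, and so it is spanned by isometries $u$. Extend $u$ by the identity to $P$. Since $P$ has odd dimension, one of $\pm u$ lifts to an element $y$ of $\GSpin(P)$. The commutators of $y$ with $\widetilde{G}$ are scalars of determinant 1, hence trivial because $\widetilde{G}$ is connected. So $y$ is in $B(X)\otimes\Qbar_\ell$, and $u=\pm\gamma(y,y^{-1})$. Thus the stated elements of $E(X)$ span $\End_G(T_\ell)$. Since $E(X)\otimes\Q_\ell$ injects into $\End_G(T_\ell)$, both claims follow.
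\end{proof}

Now take $\xi^2=2$. Let $\cS$ be Kisin's smooth model over $\Z_{(p)}$ of the Shimura variety for $\GSpin(\Lambda)$. Let $\cM$ be the moduli space of quasi-polarized K3 surfaces of degree 2, with a suitable level structure prime to $p$. We need three facts.
\begin{itemize}
\item The period map $\cM\to\cS$ is \'etale \cite{MP}.
\item For $1\leq h\leq 10$, every prime-to-$p$ Hecke orbit in the height $h$ stratum of $\cS_{\Fbar}$ is Zariski dense in that stratum. This is the finite height case of \cite[Conjecture 8.2]{BY}, proved for $p>2$ in \cite{DvH}.
\item For $X$ over $\Fbar$, there is an algebraic $\Q$-subgroup $I$ of $B(X)^*$ which acts through $\GSpin(P)$ in every cohomology theory, such that $I_{\Q_\ell}$ is the centralizer in $\GSpin(P)$ of a sufficiently divisible power of Frobenius \cite[Corollary 2.3.2]{Kisin17}.
\end{itemize}

The use of Hecke orbits to obtain good reduction, in the next proof, is due to Bragg and Yang \cite{BY}.

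\begin{lemma}
\label{cm}
Let $M$ be a CM field of degree $n$, and let $w\neq\overline{w}$ be a place above $p$. Suppose that $(M,c)$ has signature $(2,n-2)$, and fix an embedding of it in $\Lambda$. Then there is a K3 surface $Y$ of degree 2 over $\Qbar\subset\C$, with primitive cohomology $\Lambda$ and transcendental part $(M,c)$, which has a good reduction $X_0$ over $\Fbar$ with the following properties. The motive $T(Y)$ specializes to $T(X_0)$, the field $M$ is contained in $E(X_0)$, and $T_-$ is the summand of $T_{\cris}$ at $w$.

Suppose that $b\in M^+$ is totally positive and that $(M,cb)$ also embeds in $\Lambda$. Then the surface $X_0'$ for $cb$ can be chosen with an $M$-linear isomorphism of motives $T(X_0')\cong T(X_0)$ which takes the intersection form of $X_0'$ to $\langle bx,y\rangle$.
\end{lemma}

\begin{proof}
Choose $\epsilon\colon M\to\Qbar$ with $\epsilon(c)>0$. Give $\Lambda$ the Hodge structure of weight 0 whose $(1,-1)$ part is the $\epsilon$-eigenline of $M\otimes\C$. This defines a special point of $\cS(\Qbar)$. It reduces to a point of $\cS(\Fbar)$ at any place of $\Qbar$ above $p$; we choose a place that induces $w$ through $\overline{\epsilon}$.

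Over a large enough field, the $p$-adic Galois representation on $M\otimes\Q_p$ is crystalline and commutes with $M$. For each place $u$ above $p$, the summand of its isocrystal at $u$ has rank 1 over $M_u\otimes_{\Z_p}W$, and so it has a single slope. By weak admissibility, that slope is $-1/h$ at $w$, $1/h$ at $\overline{w}$, and 0 elsewhere, where $h=[M_w:\Q_p]$. So the reduced point lies in the height $h$ stratum.

The image of $\cM$ meets this stratum. Indeed, the supersingular K3 surface of Artin invariant 1 has a hyperbolic plane in its Picard lattice, hence a quasi-polarization of degree 2. In the 19-dimensional space $\cM_{\Fbar}$, each of the ten steps in the height filtration is locally defined by one equation \cite{Artin}, and the supersingular locus has dimension 9 \cite{HP}. So every height occurs near a supersingular point.

Since the image of $\cM$ is open, it contains a prime-to-$p$ Hecke translate of our reduced point. Translating the special point does not change its polarized rational Hodge structure. Since $\cM\to\cS$ is \'etale, we obtain $Y$ and $X_0$. The field $M$ acts on $T(Y)$ by algebraic cycles \cite{Buskin}. The rational divisor classes in the specialization of $T(Y)$ form an $M$-vector space. So they span either nothing or everything, and the nonzero slopes exclude the latter. Thus $T(Y)$ specializes to $T(X_0)$.

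For $cb$, use the same $\epsilon$ and the same place of $\Qbar$. The identity of $M$ is an isomorphism of Hodge structures $T(Y')\to T(Y)$. It and its inverse are algebraic, by the Hodge conjecture for products of K3 surfaces \cite{OAI2}, and we specialize them.
\end{proof}

In crystalline cohomology, identify $\mathfrak{so}(P)$ with the Lie algebra of the spin group inside $\End(H)$. Then $[n,\iota(x)]=\iota(nx)$ for $n\in\mathfrak{so}(P)$ and $x\in P$, and $\beta$ is also equivariant.

\begin{lemma}
\label{deform}
Let $X_0$ be a K3 surface of degree 2 and finite height over $\Fbar$. Let $\n$ be a sub-isocrystal of $\mathfrak{so}(P)$ with negative slopes. Then $X_0$ has a quasi-polarized deformation over a ring $S=\Fbar[[s_1,\ldots,s_N]]$ whose geometric generic fiber $X$ has the same height as $X_0$ and satisfies
$$B(X)=\{y\in B(X_0): [\n,y]=0\}.$$
\end{lemma}

\begin{proof}
Choose a basis $n_1,\ldots,n_N$ of $\n$ such that each $n_i$ lies in a single slope. The $n_i$ lower the slope grading of $H$, and so they are nilpotent. After multiplying them by a power of $p$, the element
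$$g=\exp(s_1n_1)\cdots\exp(s_Nn_N)$$
is a point of the integral group $\GSpin$ over $\widetilde{S}=W[[s_1,\ldots,s_N]]$, equal to 1 at the origin. Lift Frobenius to $\widetilde{S}$ by $s_i\mapsto s_i^p$. Write $\varphi$ for the resulting constant Frobenius structure on $H^1_{\cris}(A_0/W)\otimes\widetilde{S}$ and on its endomorphisms, where $A_0$ is the Kuga-Satake variety of $X_0$.

By Faltings's deformation theory, for any such $g$ there is an $S$-point of $\cS$ through the given point, with Dieudonn\'e module
$$(H^1_{\cris}(A_0/W)\otimes\widetilde{S},\; g\varphi)$$
and with constant crystalline tensors. See \cite[section 7]{Faltings}, \cite[section 4]{Moonen} and \cite[Theorem 3.6]{Kim}, together with the description of the local rings of $\cS$ in \cite[2.3.5]{Kisin10}. This point lifts to $\cM$. On $P$, the element $g$ preserves the increasing filtration by slopes and acts trivially on its graded pieces. So the height is constant.

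The prime-to-$p$ torsion of the abelian scheme over $S$ is constant, and $S$ is normal. So all endomorphisms of its geometric generic fiber are defined over $S$. We apply the Serre-Tate theorem and the full faithfulness of the Dieudonn\'e functor over $S$ \cite{BM}. They show that $y\in B(X_0)$ lies in $B(X)$ if and only if there is a power series $y(s)$, with $p$-adically bounded coefficients in $\End(H)$, such that
\begin{equation}
\label{frob}
y(0)=y,\qquad y(s)=g\,\varphi(y(s))\,g^{-1}.
\end{equation}
(A solution is automatically horizontal. Its covariant derivative is fixed by Frobenius, which strictly increases the order of vanishing of a 1-form at the origin.)

If $y$ commutes with $\n$, then the constant series solves (\ref{frob}). Conversely, take a bounded solution, and set all variables except $s=s_i$ equal to zero. Let $\lambda<0$ be the slope of $n_i$. Equation (\ref{frob}) determines the coefficients of $y(s)$ recursively. Since $y$ has slope 0, they lie in slopes $0,\lambda,2\lambda,\ldots$, and the component of slope 0 is the constant $y$. The component $z(s)$ of slope $\lambda$ satisfies $z(s)=s[n_i,y]+\varphi(z(s))$. Therefore
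$$z(s)=\sum_{j\geq 0}\varphi^j([n_i,y])\,s^{p^j}.$$
Since $\lambda$ is negative, these coefficients are bounded only if $[n_i,y]=0$.
\end{proof}

\section{Endomorphism algebras}

In the converse part of the theorem, $E$ is given as an algebra which admits a positive involution. The involution itself is not prescribed.

\begin{theorem}
\label{main}
Let $X$ be a K3 surface with Picard number $\rho$ and finite height $h$ over an algebraically closed field $k$ of characteristic $p>2$. Then $E=E(X)$ is a division algebra with positive involution. Let $K$ be its center, let $d^2=[E:K]$, and let $v$ be the place above $p$ through which $K$ acts on $T_-$. There are positive integers $r$ and $a$ such that
$$22-\rho=rd\,[K:\Q],\qquad h=ad\,[K_v:\Q_p],\qquad a\inv_v(E)=1/d\ \text{ in }\Q/\Z,$$
and one of the following holds.

(i) $v=\overline{v}$, $2a\leq r$, and $d$ divides $r$.

(ii) $v\neq\overline{v}$, $a\leq r$, $d$ divides $r-a$, and $E$ is split at all places except $v$ and $\overline{v}$.

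Conversely, suppose that $k\neq\Fbar$. Every quadruple $(E,v,r,a)$ that satisfies these conditions with $\rho\geq 1$ comes from a K3 surface over $k$, apart from the following five cases, which never occur.

(a) Type I or II, and $r=2$.

(b) Type IV, $v=\overline{v}$, and $r=2$.

(c) Type IV, $v\neq\overline{v}$, and $a=r>1$.

(d) Type IV, $v\neq\overline{v}$, $r=1$, and $(K,v)$ is not primitive.

(e) Type III, $\rho=2$, and $E$ is ramified at an odd number of places above some prime $\ell\neq p$.

Over $\Fbar$, the quadruples that occur are the non-exceptional ones with $r=1$.
\end{theorem}

\begin{proof}
{\it The numerical conditions. }Take a family over $Z$ as in section \ref{notation}. At a closed point of $Z$, the eigenvalues of Frobenius on $T_\ell$ are algebraic numbers of bounded degree, with all complex absolute values 1, and they are units away from $p$. After shrinking $Z$, their $p$-adic valuations are given by the slopes of $T_{\cris}$. The same holds for any given summand of the motive $T(X)$.

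Suppose that $E$ is not a division algebra. Since its involution is positive, it contains a self-adjoint idempotent $e\neq 0,1$. Since $T_-$ is simple, we can assume that $e$ kills $T_-$, after replacing $e$ by $1-e$ if necessary. By duality $e$ kills $T_+$. So all Frobenius eigenvalues on $eT_\ell$ are roots of unity of bounded order. By Chebotarev's theorem, the connected reductive group $G$ acts trivially on $eT_\ell$, a contradiction.

Let $r$ be the common dimension of the spaces $U_\sigma$ for $T_\ell$, so that $t=rd[K:\Q]$. The centralizer of $K_v$ in $\End(T_-)$ is a division algebra over $K_v$ of degree $h'=h/[K_v:\Q_p]$ and invariant $1/h'$. It contains $E_v$. So $E_v$ is a division algebra, and $h'=ad$ for an integer $a$. The centralizer of $E_v$ has degree $a$ and invariant $1/(ad)-\inv_v(E)$. That gives $a\inv_v(E)=1/d$. In particular, $a$ is prime to $d$.

For a finite place $u$ of $K$, an $E_u$-module of dimension $dn$ over $K_u$ exists only if the index of $E_u$ divides $n$. If $u$ is not above $p$, then $\ell$-adic cohomology provides such a module with $n=r$. If $u$ is above $p$, we use the Frobenius invariants in the summand of $T_0$ at $u$. Then $n=r$ for $u\neq v,\overline{v}$. For $u=v$, we get $n=r-2a$ if $v=\overline{v}$, and $n=r-a$ otherwise. This proves (i) and the numerical part of (ii). In case (ii), it follows that $r$ is prime to $d$, and so $E$ is split away from $v$ and $\overline{v}$.

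\medskip
{\it The exceptions. }In cases (a)--(d), we show that $G$ is so small that its commutant is bigger than $E\otimes\Q_\ell$, contradicting Lemma \ref{tate}. Cases (a) and (b) come from the same coincidences for $SO(2)$ and $SL(2)$ that force extra endomorphisms on certain Hodge structures \cite[Theorem 5]{Shimura}, \cite[Theorem 3.1]{Totaro}.

In case (a), $G$ is contained over $\Qbar_\ell$ in a product of groups $SO(U_\sigma)=SO(2)$. These act reducibly on $U_\sigma$.

For the next three cases, consider the characteristic polynomial of Frobenius over $K$ at a closed point of $Z$. Its coefficients lie in $K$ and do not depend on the cohomology theory, since the traces of the elements of $K$ times powers of Frobenius are intersection numbers. After shrinking $Z$, the valuations of its roots above a place $u\mid p$ are given by the slopes of the summand of $T_{\cris}$ at $u$.

In case (b), we have $d=1$, and the slopes at each place sum to zero. So the determinant of Frobenius over $K$ is a root of unity, and $G$ is contained in a product of groups $SL(U_\sigma)=SL(2)$. Then $U_\sigma$ is isomorphic to its dual $U_{\overline{\sigma}}$ as a representation of $G$, which gives an endomorphism that does not commute with $K$.

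In case (c), there is only one slope at each place. So the ratios of the roots are roots of unity of bounded order. Hence $G$ acts by scalars on each $U_\sigma$, although $r>1$.

In case (d), Frobenius acts by an element $\pi\in K$ whose divisor is supported on $v$ and $\overline{v}$. Let $K_0$ be a proper subfield such that $v$ is the only place above its restriction to $K_0$. The same then holds for $\overline{v}$. So
\begin{equation}
\label{unit}
\pi^{[K:K_0]}/N_{K/K_0}(\pi)
\end{equation}
is a unit with all absolute values 1, hence a root of unity in $K$. Thus $G$ acts through $K_0\otimes\Q_\ell$, and its commutant has dimension at least $t^2/[K_0:\Q]>[E:\Q]$.

In case (e), $T_\ell$ has dimension 20, and so it is free of rank 1 or 5 over $E\otimes\Q_\ell$. By Lemma \ref{quaternion}, its determinant is a square. Since $H^2(X,\Q_\ell(1))$ is hyperbolic, the divisor classes span a plane of determinant $-1$, which is hyperbolic. By Witt cancellation, $T_\ell$ is hyperbolic. This contradicts Lemma \ref{quaternion}.

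Finally, if $k=\Fbar$, then a power of Frobenius lies in $K$ and generates a dense subgroup of $G$. So $r=1$, by Lemma \ref{tate}.

\medskip
{\it An auxiliary CM field. }For the rest of the proof, fix a non-exceptional quadruple $(E,v,r,a)$ with $t=rd[K:\Q]\leq 21$. Put $\delta=1$ if $E$ is of Type I and $r$ is odd, and $\delta=0$ otherwise. We construct a CM field $L$ of degree $r-\delta$ over $K$, with a place $w\neq\overline{w}$ above $v$, such that
\begin{equation}
\label{field}
[L_w:K_v]=a,\qquad E\otimes_KL\cong D(L,w,d),\qquad (L,w)\text{ is primitive.}
\end{equation}
If $r=1$, take $L=K$. So assume that $r\geq 2$.

In Types I--III, we take $L=L^+(\sqrt{\theta})$, where $L^+$ is totally real of degree $m=(r-\delta)/2$ over $F$ and $\theta$ is totally negative. In Type IV, we take $L=K\otimes_FL^+$, where $L^+$ is totally real of degree $r$ over $F$. By weak approximation and Krasner's lemma, we can prescribe $L^+$ and the square class of $\theta$ over finitely many finite places of $F$. We do so as follows, omitting any factor of degree zero.

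In Types I--III, let $L^+_v$ be a product of fields of degrees $a$ and $m-a$. Let $\theta$ be a square in the first factor, and a square in the second exactly when $m-a$ is even. At every other finite place where $E$ is ramified, let $L$ be an unramified field extension. In Type IV, at the place of $F$ below $v$, let $L^+$ be a product of fields of degrees $a$ and $r-a$ if $v\neq\overline{v}$. If $v=\overline{v}$, let it be the product of an extension of $K_v$ of degree $a$ with any field of degree $r-2a$.

In each case, the first factor gives a place $w\neq\overline{w}$ of degree $a$ over $v$. The algebra $E\otimes_KL$ has invariant $a\inv_v(E)=1/d$ at $w$, and it is split away from $w$ and $\overline{w}$.

We also make the Galois group large. Let $\Omega$ be the set of embeddings $L\to\Qbar$. For an embedding $\tau$ of $F$, let $\Gamma_\tau$ be the group of permutations of $\Omega$ which move only extensions of $\tau$, commute with complex conjugation, and preserve restrictions to $K$. This is the group of signed permutations of $m$ letters in Types I--III, and the symmetric group on $r$ letters in Type IV. For each conjugacy class of that group, choose a new prime which splits completely in $K$. Prescribe that class as the Frobenius class at one place of $F$ above the prime, and make $L$ split completely at the others. A subgroup of a finite group that meets every conjugacy class is the whole group. So the image of $\Gal(\Qbar/\Q)$ contains every $\Gamma_\tau$. In particular, $L$ is a field.

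To prove primitivity, fix an embedding $\Qbar\to\Qbar_p$, and let $\Omega_w\subset\Omega$ be the set of embeddings that induce $w$. If $(L,w)$ is not primitive, then $\Omega_w$ is a union of fibers of the restriction to a proper subfield. Let $\sigma\neq\sigma'$ in $\Omega_w$ lie in one fiber. Every Galois element that fixes $\sigma$ must then keep $\sigma'$ in $\Omega_w$. Note that $\sigma'\neq\overline{\sigma}$. In Types I--III, the transposition of $\sigma'$ and $\overline{\sigma}'$ gives a contradiction.

In Type IV, exactly $r-a$ extensions of $\sigma'|_K$ lie outside $\Omega_w$. We can choose one of them, $\sigma''$, which differs from $\overline{\sigma}$. Indeed, if $v\neq\overline{v}$, then $r-a\geq 1$ by (c), and $\overline{\sigma}$ does not extend $\sigma'|_K$. If $v=\overline{v}$, then $r-a\geq 2$ by (b). The transposition in $\Gamma_\tau$ that takes $\sigma'$ to $\sigma''$ fixes $\sigma$, again a contradiction. This proves (\ref{field}).

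\medskip
{\it A surface over $\Fbar$. }Let $D=E\otimes_KL$. A positive involution of $E$, together with complex conjugation on $L$, gives a positive involution $\dagger$ of $D$. A general symmetric element generates over $L$ a maximal subfield $M$ which is stable under $\dagger$. Then $M$ is a CM field of degree at most 20. Since $D_w$ is a division algebra, $M$ has a unique place above $w$.

Apply Lemmas \ref{embed} and \ref{cm} to $M$ and that place. We obtain an element $c$ and a surface $X_0$. Its Frobenius $\pi$, over a large finite field, commutes with $M$ and hence lies in $M$. Its divisor is supported above $w$ and $\overline{w}$. By the argument used for (\ref{unit}), we can assume that $\pi$ is in $L$. Then $w$ is the only place of $L$ where $\pi$ has negative valuation. By primitivity, every positive power of $\pi$ generates $L$. So $E(X_0)$ has center $L$ and degree $d$, by Lemma \ref{tate}. By the part of the theorem already proved, $E(X_0)\cong D(L,w,d)\cong D$. By the Skolem-Noether theorem, we can choose this isomorphism to be the identity on $M$. The height of $X_0$ is $ad[K_v:\Q_p]$. This finishes the proof when $r=1$.

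Assume from now on that $r\geq 2$. We adjust the choices to obtain two more properties.

(A) The transposition on $E(X_0)=D$ is equal to $\dagger$.

(B) If $\delta=1$, then the rational divisor classes on $X_0$ orthogonal to $\xi$ contain a subspace $R\cong(F,c')$ for some $c'$.

Property (A) is automatic if $d=1$. Let $d>1$, and write $*$ for the transposition. The involutions $*$ and $\dagger$ agree on $M$, and so $x^\dagger=b^{-1}x^*b$ for some $b\in M$. By Hilbert's Theorem 90, we can take $b\in M^+$. Since both involutions are positive, $b$ is a definite hermitian matrix at each real place of $L^+$. After multiplying by an element of $L^+$, we can take $b$ totally positive. The adjoint involution of the form $\langle bx,y\rangle$ is $\dagger$. So by Lemma \ref{cm}, it suffices to embed $(M,cb)$ in $\Lambda$ and to replace $X_0$ by $X_0'$. That is possible if $t\leq 18$.

Suppose that $t=20$. It suffices to show that $(M,cb)$ is hyperbolic at every prime $\ell\neq p$, since it is then isomorphic to $\Lambda_0$ by Hilbert reciprocity and the Hasse-Minkowski theorem. The space $(M,cb)\otimes\Q_\ell$ is $T_\ell(X_0)$ with the form $\langle bx,y\rangle$. We apply Lemma \ref{quaternion} to a quaternion algebra $\Delta\subset D$ on which $\dagger$ is the canonical involution. The rank is 1 or 5 in each case.

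In Type III, take $\Delta=E$, and use that we are not in case (e). In Type IV, we have $r\geq a+d$ and $rd[K:\Q]=20$. So $d=2$, and $K$ is an imaginary quadratic field in which $p$ splits. Then $E=\Delta\otimes K$, where $\Delta$ is the quaternion algebra over $\Q$ ramified at $p$ and $\infty$. We choose the involution of $E$ to be canonical on $\Delta$.

In Type II, we have $F=\Q$ and $[L^+:\Q]=5$, by (a). Since $a$ is odd, our local conditions imply that the negative number $\Theta=N_{L^+/\Q}(\theta)$ is a square at $p$. It is a nonsquare at each prime $q\neq p$ where $E$ is ramified. So the quaternion algebra ramified at those primes $q$ and at $\infty$ has the form $(\mu,\Theta)$, with $\mu<0$. After multiplying $\mu$ by a norm from $\Q(\sqrt{\Theta})$, we can assume that $\mu$ is a nonsquare at $p$. Then $\Q(\sqrt{\mu})$ embeds in $E$. So $E=(\mu,\nu)$, with anticommuting generators $i$ and $j$ such that $i^2=\mu$ and $j^2=\nu>0$. Choose the positive involution with $i^\dagger=-i$ and $j^\dagger=j$. Then $i$ and $j\sqrt{\theta}$ generate a quaternion algebra $\Delta=(\mu,\nu\theta)$ over $L^+$, on which $\dagger$ is canonical. Its corestriction to $\Q$ is
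$$(\mu,\nu^5\Theta)=(\mu,\nu)+(\mu,\Theta),$$
which is ramified only at $p$ and $\infty$. So $\Delta$ is ramified at an even number of places above each $\ell\neq p$. This completes the proof of (A).

For (B), we have $M=L$, and we must embed $(L,c)\oplus(F,c')$ in $\Lambda$, with $c'$ totally negative. This is immediate if $t\leq 18$ or $F=\Q$. In the remaining cases, $([F:\Q],r)$ is $(3,7)$, $(7,3)$ or $(4,5)$.

Let $F_u=\Q_p(\alpha)$ be a completion of $F$ of degree $n$, and let $f$ be the minimal polynomial of $\alpha$. By Euler's formula, the powers $\alpha^i$ with $0\leq i<\lfloor n/2\rfloor$ span a totally isotropic subspace for the form $\tr(xy/f'(\alpha))$. Scale these forms so that the remaining lines cancel in pairs, and approximate. This gives a totally negative $c'$ such that the anisotropic part of $(F,c')\otimes\Q_p$ has dimension at most 1.

Let $R_1$ be $(F,c')$ if $[F:\Q]$ is odd, and $(F,c')\oplus\langle-1\rangle$ otherwise. Then $R_1$ has dimension $21-[L:\Q]$, and it is split outside a finite set of primes which does not contain $p$. In choosing $L$, we can require that no prime in that set be $L$-split. Now Lemma \ref{embed}(2) gives (B).

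\medskip
{\it The direction of deformation. }Put $R=0$ if $\delta=0$. Let $V\subset P$ be the crystalline realization of $T(X_0)\oplus R$. It has rank $t$, and $E$ acts on it by algebraic correspondences, with adjoints given by $\dagger$. Let $\n$ be the part of negative slope in the isocrystal of skew endomorphisms of $V$ that commute with $E$. We view $\n$ inside $\mathfrak{so}(P)$, acting by zero on $V^\perp$. Let $L'=L$ if $\delta=0$ and $L'=L\times F$ if $\delta=1$. Then $L'$ acts on $V$. We claim:

(C) An element of $L'$ that commutes with $\n$ lies in $K$. No nonzero element of $R$ is killed by $\n$.

Extend scalars to an algebraic closure $C$ of $W[1/p]$. Fix an embedding $K\to C$ that induces $v$, and write its eigenspace in $V$ as $C^d\otimes U$. Then $U$ is a sum of $r$ lines, one for each extension $\sigma$ of the embedding to $L'$. The $a$ lines that induce $w$ have slope $-1/h$. If $v=\overline{v}$, the $a$ lines that induce $\overline{w}$ have slope $1/h$. All the others have slope 0.

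The algebra $\n$ acts on $U$ through all elements of negative degree in $\mathfrak{so}(U)$, $\mathfrak{sp}(U)$ or $\mathfrak{gl}(U)$. Join two lines by an edge if some element of $\n$ has a nonzero matrix entry between them. Any two lines of different slopes are joined, except for a pair $\sigma,\overline{\sigma}$ in the orthogonal case. If $x\in L'$ commutes with $\n$, then $\sigma(x)$ is constant on each component of this graph.

The graph is connected if some line has slope 0. Otherwise $v=\overline{v}$ and $r=2a$, by (c). Then we have a complete bipartite graph, with a perfect matching removed in the orthogonal case. It is connected unless we are in the orthogonal case with $a\leq 2$, and $a=1$ is excluded there by (a). For $a=2$, we get $\sigma_1(x)=\overline{\sigma}_2(x)$ and $\sigma_2(x)=\overline{\sigma}_1(x)$. Applying a Galois element that exchanges $\sigma_1$ with $\overline{\sigma}_1$ and fixes $\sigma_2$, we find that all four values are equal. So in every case $\sigma(x)$ is independent of $\sigma$, which means that $x$ is in $K$.

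Finally, a nonzero element of $R$ has a nonzero component on the corresponding line of $U$. That line has slope 0, and so $\n$ does not kill it. This proves (C).

\medskip
{\it The generic fiber. }Let $X$ be the surface given by Lemma \ref{deform} for $\n$. It has height $h$. A divisor class $x\in P$ on $X_0$ comes from $X$ if and only if $\iota(x)$ is in $B(X)$, that is, if and only if $\n x=0$. By (C), this says that $x$ is orthogonal to $R$. So $X$ has Picard number $22-t$, and $T(X)$ specializes to $T(X_0)\oplus R$. Thus
$$E(X)\subset D\times\End_{\Q}(R).$$

We first show that $E(X)$ contains $E$. Let $u$ be an isometry in $E\otimes\Qbar$, extended by the identity to $P$. Kisin's group $I$ for $X_0$ acts on the motive $P$ by $y\mapsto\gamma(y,y^{-1})$, a homomorphism defined over $\Q$. As in the proof of Lemma \ref{tate}, one of $\pm u$ lifts to $I(\Qbar_\ell)$, and hence to an element $y$ of $I(\Qbar)$. In crystalline cohomology, $y$ is an element of $\GSpin(P)$ whose image commutes with $\n$. So $y$ commutes with $\n$.

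The span of all such elements $y$, as $u$ varies, is stable under $\Gal(\Qbar/\Q)$. So it comes from a $\Q$-subspace of $B(X_0)$, which commutes with $\n$ and therefore lies in $B(X)$. Hence $u=\pm\gamma(y,y^{-1})$ lies in $E(X)\otimes\Qbar$. Since the isometries span $E\otimes\Qbar$, we have $E\subset E(X)$.

Conversely, $E(X)$ commutes with $\n$. Indeed, $B(X)$ does, and so do the operators that span $E(X)$ in Lemma \ref{tate}. If $\delta=0$, then $E(X)$ is an algebra between $E$ and $E\otimes_KL$. So it equals $E\otimes_KL_1$ for an intermediate field $L_1$, and $L_1=K$ by (C). If $\delta=1$, then the division algebra $E(X)$ injects into $L$ under the first projection. So it is a field containing $F$, and hence it lies in $L\times F$. By (C), it equals $F$.

Thus $E(X)=E$ in all cases. The operators that span $E(X)$ are constant in the trivialization used to prove Lemma \ref{deform}, as is the slope filtration. So $K$ acts on $T_-$ through $v$.

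It remains to pass to the given field $k$. Spread $X$ out over a variety $Z$ such that the slopes at each place of $K$ are constant. Since $r>1$, $Z$ has positive dimension. A closed subgroup of a compact $\ell$-adic Lie group is the whole group if it maps onto the Frattini quotient, which is finite \cite[section 10.6]{Serre}. So Bertini's theorem gives a curve in $Z$, over a finite extension of the ground field, with the same monodromy group $G$. By the Tate conjecture and Lemma \ref{tate}, the geometric generic fiber over that curve has the same quadruple as $X$. The function field of the curve embeds in $k$, because $k\neq\Fbar$.
\end{proof}

\begin{remark}
The simplest quaternionic example can be seen directly. Take the Kummer surface of the product of a supersingular elliptic curve with an elliptic curve whose $j$-invariant is transcendental. Its transcendental motive is the tensor product of the two $H^1$'s, twisted by 1. So $\rho=18$, $h=2$, and $E(X)$ is the quaternion algebra ramified at $p$ and $\infty$. The theorem gives the same $\rho$ and $h$ for every definite quaternion algebra over $\Q$ ramified at $p$. An indefinite one ramified at $p$ occurs exactly in Picard numbers $14$, $10$, $6$ and $2$.
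\end{remark}

\section{Comparison with characteristic zero}

Over $\C$, the algebras that occur are the totally real fields of degree at most 7 and the CM fields of degree at most 20. Here is the corresponding list in characteristic $p$.

\begin{corollary}
\label{list}
Let $k\neq\Fbar$ be algebraically closed of characteristic $p>2$. The endomorphism algebras of the K3 surfaces of finite height over $k$ are exactly the following.

(1) The totally real fields of degree at most 7.

(2) The totally indefinite quaternion algebras over totally real fields of degree at most 2 which are ramified at some place above $p$.

(3) The totally definite quaternion algebras over totally real fields of degree at most 5 which are ramified at some place above $p$. In degree 5, we also require an even number of ramified places above each prime $\ell\neq p$.

(4) The CM fields of degree at most 6, and those of degree 8 or 10 which have a place $v\neq\overline{v}$ above $p$.

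(5) The algebras $D(K,v,d)$ with $(K,v)$ primitive, $d\geq 1$, and $d[K:\Q]\leq 20$.
\end{corollary}

\begin{proof}
In Types I, II and III, the least values of $r$ allowed by Theorem \ref{main} are 3, 4 and 2, and we can take $a=1$. That gives (1)--(3). In Type IV, the case $r=1$ gives (5), and the case $d=1$, $r\geq 2$ gives (4). If $d$ and $r$ are both greater than 1, then $r>d$. This forces $d=2$ and $K$ imaginary quadratic, and such algebras already appear in (5).
\end{proof}

\begin{corollary}
Let $X$ be a K3 surface whose endomorphism algebra is one of the noncommutative algebras in Corollary \ref{list}. Then there is no lift of $X$ to characteristic zero on which all elements of $E(X)$ extend to algebraic correspondences.
\end{corollary}

\begin{proof}
On such a lift, $E(X)$ would act on a summand of $H^2$ with crystalline realization $T_{\cris}$. That summand has nonzero slopes, and so it contains the line $H^{2,0}$, by weak admissibility. The action on this line would embed the division algebra $E(X)$ in a field.
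\end{proof}

\end{document}
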